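\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Hgr}{\mathrm{H}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\db}{\mathrm{d_b}}
\newcommand{\dc}{\mathrm{d_c}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Parametrized Homology without Tameness}
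\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define the four diagrams of parametrized homology for every continuous real-valued function on every topological space, and prove that they are stable. Multiplicities are allowed to be infinite cardinals. For bounded functions, the diagrams determine the levelset persistence up to an arbitrarily small shift. This follows from an isometry theorem for complexes of sheaves on the real line, which needs no constructibility or finite-dimensionality. Its only hypothesis concerns bars whose endpoints escape to infinity, and we show that no notion of barcode gives an isometry theorem for all complexes. When the diagram is discrete, as it is for a proper map on a locally compact polyhedron, the complex is a direct sum of interval sheaves.
\end{abstract}

\section{Introduction}

Persistence was first developed for finite filtrations, and much of the later theory consists of finding out which finiteness assumptions were needed. For levelset persistence, the passage from Morse-like functions~\cite{CdSM} to continuous ones was made by Carlsson, de Silva, Kali\v{s}nik and Morozov~\cite{CdSKM}, under the name \emph{parametrized homology}. Their diagrams exist, and are stable, under hypotheses on the space, the function and the homology theory. In this paper we remove those hypotheses and determine how much the diagrams remember.

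An \emph{$\RR$-space} $\XX=(X,f)$ is a topological space with a continuous function $f\colon X\to\RR$. Write $\XX^t=f^{-1}(-\infty,t]$ and $\XX_t=f^{-1}[t,+\infty)$. The object of study is the homology of the slices $f^{-1}(a,b)$, together with the maps between them. One would like an invariant that
\begin{itemize}
\item is defined and stable for every $\RR$-space;
\item determines this homology, up to an arbitrarily small shift of the parameter;
\item is an actual list of direct summands when the space is reasonably nice.
\end{itemize}
The following examples show how far earlier work goes.

\begin{example}[parametrized homology]
The four measures of~\cite{CdSKM} are additive when the levelsets satisfy a tautness condition, and they define diagrams where they are finite. For a general proper map on a locally compact polyhedron, the existence and stability theorems \cite[\S3.5, \S3.8]{CdSKM} use Steenrod--Sitnikov homology. The diagrams count features, but no direct sum decomposition is obtained beyond the Morse-like case.
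\end{example}

\begin{example}[one-parameter modules]
Chazal, de Silva, Glisse and Oudot~\cite{CdSGO} attach a diagram to any persistence module on the region where its measure is finite. They prove stability for that part of the diagram, and their method applies to extended persistence~\cite{CEH}. Outside that region nothing is counted or matched. The isometry theorem is known for q-tame modules; see \cite{CdSGO,CCdS} and the recent account~\cite{Moy}.
\end{example}

\begin{example}[interlevel modules and sheaves]
Botnan and Lesnick~\cite{BL} and Bjerkevik~\cite{Bje} proved algebraic stability for levelset persistence with finite-dimensional spaces. Following Curry~\cite{Curry} and Kashiwara and Schapira~\cite{KS}, an $\RR$-space can also be encoded as a complex of sheaves on~$\RR$. Berkouk and Ginot~\cite{BG} proved that the convolution distance between \emph{constructible} complexes equals a bottleneck distance. The structure theorems of Berkouk, Ginot and Oudot~\cite{BGO} and of Bauer, Botnan and Fluhr~\cite{BBF} require the open slices to have finite-dimensional (co)homology. This already fails for continuous functions on an interval.
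\end{example}

\begin{example}[limits of constructible sheaves]
Petit, Schapira and Waas~\cite{PSW} showed that compactly supported constructible complexes at distance zero are isomorphic. Guillermou and Viterbo \cite[Appendix~B]{GV} extended this to limits of constructible complexes, and decomposed such limits on the line when the microsupport is one-sided.
\end{example}

Our approach is to count the infinite part of the diagram as well, using cardinals. Write $\db$ for the resulting bottleneck distance and $\dc$ for the convolution distance. There are three main results.

\begin{itemize}
\item \emph{Existence and stability} (Theorem~\ref{thm:stability}). For every space $X$, every homology functor with field coefficients and all continuous $f,g\colon X\to\RR$, the diagrams are defined and $\db\le\|f-g\|$. They extend the diagrams of~\cite{CdSKM}.
\item \emph{Decomposition} (Theorem~\ref{thm:decomp}). A complex of sheaves on $\RR$ whose diagrams are discrete is a direct sum of shifted interval sheaves. This applies to the singular homology of any proper map on a locally compact polyhedron.
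\item \emph{Isometry} (Theorem~\ref{thm:isometry}). We have $\dc=\db$ for all complexes whose diagrams satisfy a separation condition at infinity. The condition holds for every compactly supported complex, and hence for the singular homology of every bounded $\RR$-space. It also holds for every constructible complex, so the theorem contains that of~\cite{BG}.
\end{itemize}

One would prefer an isometry theorem with no condition at all. That statement is false, however barcodes are defined (Example~\ref{ex:tree}).

Three earlier ideas are essential. Rectangle measures come from~\cite{CdSGO}, the triangular matrix argument of Lemma~\ref{lem:triangular} is Bjerkevik's~\cite{Bje}, and Theorem~\ref{thm:decomp} rests on a decomposition criterion of Chazal, Crawley-Boevey and de Silva~\cite{CCdS}.

\subsection*{Outline}
Section~\ref{sec:tools} constructs diagrams and barcodes for arbitrary extended persistence modules and proves algebraic stability. Section~\ref{sec:PH} applies this to $\RR$-spaces and to sheaves, proves the three theorems, and ends with two counterexamples. Section~\ref{sec:coho} treats cohomology.

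\section{Algebraic Tools}\label{sec:tools}

Vector spaces are over a field $\kk$ and have arbitrary dimension. Multiplicities are cardinals. A persistence module over a finite totally ordered set is a direct sum of interval modules, or \emph{bars}, with uniquely determined multiplicities \cite[\S2.1]{CdSKM}. Restricting a decomposition to a subset of the indices gives a decomposition of the restricted module; this is the Restriction Principle.

\subsection{Extended modules}

Let $T_1=[-\infty,+\infty]$. Let $T_2=\{\bar t\mid t\in[-\infty,+\infty]\}$ be a second copy with the opposite order. Their disjoint union $T$ is a compact space, which we order by putting $T_1$ before $T_2$. The points $t,\bar t$ with $t\in\RR$ are \emph{finite}.

Let $\Lambda$ consist of the finite points and three more symbols: $\bot$ before $T_1$, $*$ between $T_1$ and $T_2$, and $\top$ after $T_2$. For $\delta\ge0$, the shift $\lambda\mapsto\lambda+\delta$ is the usual one on $T_1$, sends $\bar t$ to $\overline{t-\delta}$, and fixes $\bot,*,\top$.

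An \emph{extended module} is a persistence module $M$ over $\Lambda$ with $M_\bot=M_\top=0$. A \emph{$\delta$-interleaving} of $M$ and $N$ consists of natural maps $M_\lambda\to N_{\lambda+\delta}$ and $N_\lambda\to M_{\lambda+\delta}$ whose composites are structure maps.

Diagrams will live in the open subset
\[
\Omega=\{(x,y)\in T^2\mid x<y\}\setminus\{(-\infty,\overline{-\infty}),\,(+\infty,\overline{+\infty})\}
\]
of $T^2$. Give each copy in $T$ the distance $\dist(s,t)=|s-t|$, with equal infinities at distance zero, and put the two copies at infinite distance. Give $T^2$ the maximum distance. Then $\dist$ is lower semicontinuous. The classes of points of $\Omega$ at finite distance from each other are called \emph{strata}; there are finitely many.

For $z=(x,y)$ put $h(z)=\dist(x,y)/2\in(0,\infty]$, the distance to the diagonal. For compact $K\subset\Omega$ put $K^\delta=\{w\in T^2\mid\dist(w,K)\le\delta\}$. If $h>\delta$ on $K$, then $K^\delta$ is a compact subset of~$\Omega$.

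\subsection{Measures and diagrams}

For $\lambda<\lambda'$ in $\Lambda$, write $[\lambda,\lambda')=\{x\in T\mid\lambda\le x<\lambda'\}$. A \emph{rectangle} is a set
\[
R=[\lambda_1,\lambda_2)\times[\lambda_3,\lambda_4),\qquad\lambda_1<\lambda_2\le\lambda_3<\lambda_4,
\]
and a \emph{figure} is a finite union of rectangles. Every point of $\Omega$ has a neighborhood base of rectangles.

Let $M$ be an extended module. A finite set $\Gamma\subset\Lambda$ containing $\bot,*,\top$ cuts $T$ into cells $[\gamma_{i-1},\gamma_i)$. To a bar of $M|_\Gamma$ that begins at $\gamma_i$ and first vanishes at $\gamma_j$, assign the \emph{tile} $[\gamma_{i-1},\gamma_i)\times[\gamma_{j-1},\gamma_j)$. Given a figure $U$, choose $\Gamma$ so that $U$ is a union of tiles, and let $\mu_M(U)$ be the number of bars whose tiles lie in~$U$. By the Restriction Principle this does not depend on $\Gamma$. It is finitely additive and monotone.

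Thus $\mu_M(R)$ counts the bars that contain $\lambda_2,\lambda_3$ but not $\lambda_1,\lambda_4$. If $M$ is the direct sum of the interval modules on $\{\lambda\mid x<\lambda\le y\}$, as $(x,y)$ runs over a multiset $A$, then $\mu_M(U)=|A\cap U|$.

\begin{definition}
The \emph{diagram} of $M$ is the cardinal-valued function on $\Omega$ given by
\[
m_M(z)=\min\{\mu_M(R)\mid R\text{ is a rectangle with $z$ in its interior}\}.
\]
For compact $K\subset\Omega$, let $m_M(K)$ be the least measure of a figure containing $K$ in its interior. The \emph{support} of $m_M$ is the set where it is nonzero.
\end{definition}

These minima exist because cardinals are well-ordered.

\begin{lemma}\label{lem:usc}
Let $m=m_M$.
\begin{enumerate}
\item[(a)] Each $z$ has a neighborhood on which $m\le m(z)$. If $m(z)$ is finite, then $m$ vanishes on this neighborhood except possibly at~$z$.
\item[(b)] $m(K)=\max\{\sum_{z\in Z}m(z)\mid Z\subseteq K\text{ finite}\}$.
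\end{enumerate}
In particular, if $m$ is finite at each point of $K$, then $m(K)$ is finite.
\end{lemma}

\begin{proof}
If a finite set $Z$ lies in the interior of a figure $U$, surround its points by disjoint rectangles inside $U$. This gives $\sum_{z\in Z} m(z)\le\mu_M(U)$. For each $z$ choose a rectangle $R_z$ that attains $m(z)$. Taking $U=R_z$ proves (a). For (b), cover $K$ by the interiors of finitely many $R_z$ with $z\in K$.
\end{proof}

\subsection{Barcodes and matchings}

Taking $m(z)$ copies of every point $z$ would give too many points, since the support may be uncountable even when $m\le\aleph_0$. We use a smaller multiset.

\begin{definition}
A \emph{barcode} for a diagram $m$ is a multiset $A$ in $\Omega$ such that, for every $z$,
\begin{enumerate}
\item[(i)] $|A\cap U|\le m(z)$ for some neighborhood $U$ of $z$;
\item[(ii)] $|A\cap\{z\}^\eps|\ge m(z)$ for every $\eps>0$.
\end{enumerate}
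\end{definition}

Barcodes exist. For each stratum $\Sigma$ and each nonzero value $\kappa$ of $m$, choose a countable dense subset of $\Sigma\cap\{m=\kappa\}$, and give its points multiplicity~$\kappa$. Then (ii) is clear. Condition (i) follows from Lemma~\ref{lem:usc}(a), because there are at most $\kappa$ cardinals below an infinite cardinal~$\kappa$. By compactness and Lemma~\ref{lem:usc}(b), every barcode satisfies
\begin{equation}\label{eq:sandwich}
|A\cap K|\le m(K)\le|A\cap K^\eps|\qquad(\eps>0).
\end{equation}

A \emph{$\delta$-matching} of two multisets is a partial bijection in which matched points are at distance at most $\delta$ and unmatched points have $h\le\delta$. The \emph{bottleneck distance} $\db$ is the infimum of such~$\delta$.

\begin{lemma}\label{lem:hall}
Suppose that $m(K)\le m'(K^\delta)$ and $m'(K)\le m(K^\delta)$ for every compact $K\subset\{h>\delta\}$. Then $\db(A,B)\le\delta$ for any barcodes $A$ for $m$ and $B$ for $m'$.
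\end{lemma}

\begin{proof}
Fix $\eps>0$, and partition each stratum by a grid into boxes of side $\eps$. Let $A'$ be the part of $A$ where $h>\delta+\eps$. If a box $Q$ meets $A'$, then $\cl Q$ is a compact subset of $\{h>\delta\}$. Call a box $Q'$ a neighbor of such a $Q$ if it meets $(\cl Q)^{\delta+\eps}$. Each box has finitely many neighbors and is a neighbor of finitely many boxes. By the hypothesis and \eqref{eq:sandwich}, any finite set of these boxes $Q$ contains at most as many points of $A'$ as its neighbors contain points of~$B$.

Suppose that $Q$ has a neighbor containing infinitely many points of $B$. Then its most populous neighbor $Q'$ satisfies $|B\cap Q'|\ge|A'\cap Q|$. Split $B\cap Q'$ into finitely many parts of full cardinality, one for each box that selects $Q'$, and inject $A'\cap Q$ into its part.

Each remaining point of $A'$ has only finitely many points of $B$ in the neighboring boxes, and none of these has been used. Any $l$ remaining points have at least $l$ such candidates between them. By M.~Hall's theorem~\cite{Hall}, they have distinct representatives. We obtain an injection $A'\to B$ that moves points by at most $\delta+3\eps$. Symmetrically, we obtain $B'\to A$.

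The arrows of these two injections form disjoint paths and even cycles. Select every other arrow in each, starting from the initial vertex when there is one. Only a terminal vertex can be left over, and it does not belong to $A'$ or $B'$. This gives a $(\delta+3\eps)$-matching.
\end{proof}

In particular, two barcodes for the same diagram are at distance zero, so $\db(m,m')$ is well defined. It vanishes only when $m=m'$. Indeed, if it vanishes, then for small $\eps$
\[
m(z)\le|A\cap\{z\}^\eps|\le|B\cap\{z\}^{2\eps}|\le m'(z),
\]
and symmetrically.

\subsection{Algebraic stability}

We first check that Bjerkevik's argument~\cite{Bje} works with infinite multiplicities. For integers $i<j$, let $\mathbb I_{(i,j)}$ be the interval module over $\ZZ$ supported on $i\le t<j$.

\begin{lemma}\label{lem:triangular}
Let $V=\bigoplus V_I\otimes\mathbb I_I$ and $W=\bigoplus W_J\otimes\mathbb I_J$ be $e$-interleaved modules over $\ZZ$, zero outside a finite range. Let $\mathcal S$ be a finite set of pairs $(i,j)$ with $j-i>2e$. Let $\mathcal S'$ be the set of pairs within $\ell^\infty$-distance $e$ of $\mathcal S$. Then
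\[
\sum_{I\in\mathcal S}\dim V_I\le\sum_{J\in\mathcal S'}\dim W_J.
\]
\end{lemma}

\begin{proof}
The interleaving has components $\phi_{JI}\colon V_I\to W_J$ and $\psi_{I'J}\colon W_J\to V_{I'}$. If $I=(i,j)$ and $\phi_{JI}\ne0$, then $J\le I+e$ coordinatewise and $i+e$ lies in the bar~$J$. The analogous statement holds for $\psi$. Say that $J$ \emph{contributes} to $(I',I)$ if both components are nonzero. Then $I'-e\le J\le I+e$.

Take $I=(i,j)$ and $I'=(i',j')$ in $\mathcal S$ with $i+j\le i'+j'$. We claim that
\begin{equation}\label{eq:block}
\sum_{J\in\mathcal S'}\psi_{I'J}\phi_{JI}=\begin{cases}\mathrm{id}&I=I',\\0&I\ne I'.\end{cases}
\end{equation}

First, every contributing $J$ lies in $\mathcal S'$. Otherwise some coordinate $a$ has $J_a<I_a-e$, and some coordinate $b$ has $J_b>I'_b+e$. If $a\ne b$, both coordinates of $I'$ are smaller than those of $I$. If $a=b$, then $I'_a<I_a-2e$, while the other coordinate of $I'$ exceeds that of $I$ by at most $2e$. Both cases contradict $i+j\le i'+j'$.

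Next, $2j'>i'+j'+2e\ge i+j+2e>2i+4e$, so $i+2e<j'$. If $i'>i+2e$, then $I\ne I'$ and no $J$ contributes. Otherwise $i+2e$ lies in the bar $I'$. The left side of \eqref{eq:block} is then the $(I',I)$ block of $V_i\to W_{i+e}\to V_{i+2e}$, which is a structure map. This proves the claim.

Order $\mathcal S$ by $i+j$. The composite $\bigoplus_{\mathcal S}V_I\to\bigoplus_{\mathcal S'}W_J\to\bigoplus_{\mathcal S}V_I$ is block triangular with identities on the diagonal. Hence the first map is injective.
\end{proof}

\begin{theorem}\label{thm:alg}
If extended modules $M$ and $N$ are $\delta$-interleaved, then
\begin{equation}\label{eq:hall}
m_M(K)\le m_N(K^\delta)\qquad\text{for every compact }K\subset\{h>\delta\}.
\end{equation}
Consequently $\db(m_M,m_N)\le\delta$.
\end{theorem}

\begin{proof}
Choose a figure $U'$ that attains $m_N(K^\delta)$. For a positive integer $r$, put $e=\lceil\delta r\rceil$ and
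\[
\Gamma=\{\bot,*,\top\}\cup\{t,\bar t\mid t\in\tfrac1r\ZZ,\ |t|\le r\}.
\]
Let $\theta\colon\ZZ\to\Gamma$ be an order-preserving surjection that takes each finite value once and the value $*$ exactly $2e+1$ times. Then $\theta(i+e)\ge\theta(i)+\delta$ for all $i$, so $M\theta$ and $N\theta$ are $e$-interleaved.

Put $C_i=[\theta(i-1),\theta(i))$, which may be empty. The bar $(i,j)$ has multiplicity $\mu_M(C_i\times C_j)$ in $M\theta$, and likewise for $N$. Let $c_r\colon T\to T$ clamp each copy to $[-r,r]$. Nonempty cells with $|i-i'|\le2e$ lie in the same copy, and
\begin{equation}\label{eq:cells}
\dist(c_rx,c_rx')\le(|i-i'|+1)/r\qquad(x\in\cl C_i,\ x'\in\cl C_{i'}).
\end{equation}

Let $\mathcal S$ be the set of $(i,j)$ for which $\cl(C_i\times C_j)$ meets $K$. These pairs have $i\le j$, and the union $U$ of the corresponding products is a neighborhood of~$K$. We claim that for large $r$:
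\begin{enumerate}
\item every $(i,j)\in\mathcal S$ has $j-i>2e$;
\item $C_i\times C_j\subseteq U'$ for every $(i,j)\in\mathcal S'$.
\end{enumerate}
Note that $x_r\to x$ implies $c_rx_r\to x$, and that $e/r\to\delta$. If (1) failed for infinitely many $r$, then \eqref{eq:cells}, compactness and lower semicontinuity would give $z\in K$ with $h(z)\le\delta$. If (2) failed for infinitely many $r$, they would give $z\in K$ and a point $w$ outside the interior of $U'$ with $\dist(z,w)\le\delta$. Both are impossible.

Lemma~\ref{lem:triangular} now gives $m_M(K)\le\mu_M(U)\le\mu_N(U')=m_N(K^\delta)$. The last assertion follows by symmetry and Lemma~\ref{lem:hall}.
\end{proof}

\section{Parametrized Homology}\label{sec:PH}

\subsection{The four diagrams}

Let $\XX=(X,f)$ be any $\RR$-space, and let $\Hgr$ be any homology functor on pairs with coefficients in $\kk$. For each $n$, the rule
\[
t\mapsto\Hgr_n(\XX^t),\qquad *\mapsto\Hgr_n(X),\qquad\bar t\mapsto\Hgr_n(X,\XX_t)
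\]
defines an extended module $E_n\XX$. Let $m_n$ be its diagram, and write $\Dgm\XX=(m_n)_n$. The bottleneck distance between such families is the supremum over~$n$.

For $p<q$, define the four diagrams of parametrized homology by
\begin{align*}
\Dgm_n^{[\,)}(p,q)&=m_n(p,q),&\Dgm_n^{(\,]}(p,q)&=m_{n+1}(\bar q,\bar p),\\
\Dgm_n^{[\,]}(p,q)&=m_n(p,\bar q),&\Dgm_n^{(\,)}(p,q)&=m_{n+1}(q,\bar p).
\end{align*}
The superscript is the type of levelset bar that is recorded in the Morse-like case. The family $\Dgm\XX$ also records degenerate bars, at the points $(p,\bar p)$.

\begin{theorem}[Existence and Stability]\label{thm:stability}
Let $\XX=(X,f)$ and $\YY=(X,g)$ be $\RR$-spaces with the same total space.
\begin{enumerate}
\item[(a)] $\db(\Dgm\XX,\Dgm\YY)\le\|f-g\|$. The same bound holds for each of the four diagrams, where unmatched points are measured by their distance to the diagonal $p=q$.
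\item[(b)] If the levelsets of $\XX$ are $\Hgr$-taut, the four diagrams agree with the undecorated diagrams of~\cite{CdSKM} at all real points where the latter are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\|f-g\|\le\delta$, then $\XX^t\subseteq\YY^{t+\delta}$ and $\XX_t\subseteq\YY_{t-\delta}$, and symmetrically. These inclusions interleave $E_n\XX$ and $E_n\YY$, so Theorem~\ref{thm:alg} applies.

A $\delta$-matching preserves the four types, except that it may match $(p,\bar q)$ with $(p',\overline{q'})$ across the line $p=q$. In that case both points lie within $\delta$ of this line, and we leave them unmatched. This proves (a).

For taut levelsets, the theorem of \cite[\S3.9]{CdSKM} identifies the four measures of $[a,b]\times[c,d]$ in degree $n$ with
\begin{align*}
&\mu_{E_n\XX}\big([a,b)\times[c,d)\big),&&\mu_{E_{n+1}\XX}\big([\bar d,\bar c)\times[\bar b,\bar a)\big),\\
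&\mu_{E_n\XX}\big([a,b)\times[\bar d,\bar c)\big),&&\mu_{E_{n+1}\XX}\big([c,d)\times[\bar b,\bar a)\big).
\end{align*}
Minimizing over the rectangles around a point gives (b).
\end{proof}

This definition uses only sublevelsets and superlevelsets. The rest of the section shows that it nevertheless captures the homology of the slices.

\subsection{Sheaves}

Let $\Der$ be the unbounded derived category of sheaves of $\kk$-vector spaces on $\RR$, with the usual operations~\cite{Spa}. Since $\RR$ has finite c-soft dimension, $\mathrm R\Gamma_c$ commutes with direct sums and can be computed from any complex of c-soft sheaves.

Let $K_\delta=\kk_{[-\delta,\delta]}$, and let $\star$ denote convolution with proper supports. Following~\cite{KS}, a \emph{$\delta$-interleaving} of $F,G\in\Der$ is a pair of morphisms $F\star K_\delta\to G$ and $G\star K_\delta\to F$ whose composites are the canonical morphisms $F\star K_{2\delta}\to F$ and $G\star K_{2\delta}\to G$. The \emph{convolution distance} $\dc(F,G)$ is the infimum of such~$\delta$.

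Put $Q_t=\kk_{(-\infty,t)}$, $Q_*=\kk_\RR$, $Q_{\bar t}=\kk_{(-\infty,t]}$ and $Q_\bot=Q_\top=0$. With the canonical maps, these form a diagram over $\Lambda$. Define extended modules by
\[
(E_nF)_\lambda=\Hgr_c^{-n}(\RR;F\otimes Q_\lambda),
\]
and let $\Dgm F$ be the family of their diagrams. We abbreviate $\db(\Dgm F,\Dgm G)$ to $\db(F,G)$.

\begin{proposition}\label{prop:easy}
A $\delta$-interleaving of $F$ and $G$ induces $\delta$-interleavings of $E_nF$ and $E_nG$. Hence $\db(F,G)\le\dc(F,G)$ for all $F,G\in\Der$.
\end{proposition}

\begin{proof}
A computation on stalks gives $Q_{\lambda+\delta}\star K_\delta\cong Q_\lambda$, in such a way that $K_\delta\to K_0$ induces the map $Q_\lambda\to Q_{\lambda+\delta}$. By the projection formula, $E_n(F\star K_\delta)_{\lambda+\delta}\cong(E_nF)_\lambda$, and the canonical morphisms induce the structure maps. Now apply Theorem~\ref{thm:alg}.
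\end{proof}

Singular homology fits into this setting for every $\RR$-space.

\begin{proposition}\label{prop:sing}
For every $\RR$-space $\XX=(X,f)$ there is a complex $L_\XX\in\Der$ such that
\[
\Hgr_c^{-n}(U;L_\XX)\cong\Hgr_n(f^{-1}U;\kk)
\]
naturally in the open set $U\subseteq\RR$, where the right side is singular homology. Moreover, $\Dgm L_\XX=\Dgm\XX$.
\end{proposition}

\begin{proof}
Let $C_*(U)$ be the direct limit of the singular chains of $f^{-1}U$ under repeated barycentric subdivision. This is a complex of flabby cosheaves on $\RR$, with homology $\Hgr_*(f^{-1}U)$. On a locally compact Hausdorff space, $\Gamma_c$ is an equivalence from c-soft sheaves to flabby cosheaves. For both facts see \cite[\S V.1]{Bredon}. Let $L_\XX$ be the corresponding complex of sheaves, with $C_n$ in degree~$-n$.

The module $E_nL_\XX$ has values $\Hgr_n(\{f<t\})$, $\Hgr_n(X)$ and $\Hgr_n(X,\{f>t\})$. It is $\eps$-interleaved with $E_n\XX$ for every $\eps>0$, so the diagrams coincide.
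\end{proof}

\subsection{Interval sheaves}

Call a point of $T$ \emph{admissible} if it is neither $+\infty$ nor $\overline{-\infty}$. Call $z\in\Omega$ admissible if both its coordinates are. The admissible points form a union of strata. They correspond bijectively to the nonempty intervals of $\RR$ through
\begin{gather*}
S_{(p,q)}=\kk_{(p,q]}[1],\qquad S_{(\bar q,\bar p)}=\kk_{[p,q)},\qquad S_{(p,\bar q)}=\kk_{(p,q)}[1]\qquad(p<q),\\
S_{(q,\bar p)}=\kk_{[p,q]}\qquad(p\le q).
\end{gather*}
Open and closed ends are exchanged relative to the four diagrams, because homology is being computed by compactly supported cohomology. For a family $A=(A_n)$ of multisets of admissible points, put
\[
S(A)=\bigoplus_n\bigoplus_{z\in A_n}S_z[n].
\]

These sheaves have a uniform description on the compactified line $Y=[-\infty,+\infty]$. Let $\iota\colon\RR\to Y$ be the inclusion. Define $E_n$ for complexes on $Y$ using $\kk_{[-\infty,t)}$, $\kk_Y$ and $\kk_{[-\infty,t]}$ in place of $Q_t,Q_*,Q_{\bar t}$. Then $E_n(\iota_!F)=E_nF$. For admissible points of $T$ put
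\[
P_t=\kk_{[-\infty,t]},\qquad P_{\bar t}=\kk_{[-\infty,t)}.
\]
The module $E_0P_x$ is the interval module on $\{\lambda\mid x<\lambda<\top\}$, generated by the section~$1$, and $E_nP_x=0$ for $n\neq0$.

For admissible $x<y$, the canonical map $P_y\to P_x$ is injective or surjective. In each of the four cases its cokernel or kernel gives a distinguished triangle
\begin{equation}\label{eq:triangle}
P_y\longrightarrow P_x\longrightarrow \iota_!S_{(x,y)}\longrightarrow P_y[1].
\end{equation}
Hence $E_0S_{(x,y)}$ is the interval module on $\{\lambda\mid x<\lambda\le y\}$, and the other $E_n$ vanish.

\begin{lemma}\label{lem:converse}
$\dc(S(A),S(B))\le\db(A,B)$.
\end{lemma}

\begin{proof}
Interleavings can be summed, so it suffices to prove $\dc(S_z,S_w)\le\dist(z,w)$ and $\dc(S_z,0)\le h(z)$. We use \cite[Theorem 2.7]{KS}: if $u,v$ are continuous real functions on a locally compact space and $G$ is a bounded complex on it, then $\dc(\mathrm Ru_!G,\mathrm Rv_!G)\le\|u-v\|$.

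Unbounded intervals in the same stratum are translates of each other, so the bound holds for them. Bounded half-open intervals are direct images of $\kk_{(0,1]}[1]$ or $\kk_{[0,1)}$ under affine maps on $[0,1]$, and a constant map gives zero. This gives both bounds for them.

Finally, for real $a,b$, the complex $S_{(a,\bar b)}$ is the direct image of $\kk_{[0,1]\times(0,1)}[1]$ under the following map on $[0,1]^2$:
\[
u_{ab}(s,t)=\tfrac12(a+b)+(s-\tfrac12)\max(a-b,0)+(t-\tfrac12)\max(b-a,0).
\]
If $a,b$ change by $\alpha,\beta$, this map changes by at most $\frac12|\alpha+\beta|+\frac12|\alpha-\beta|=\max(|\alpha|,|\beta|)$.
\end{proof}

\subsection{Decomposition}

A diagram is \emph{discrete} if its support has no accumulation point in $\Omega$. Its multiplicities may be infinite. A discrete diagram has exactly one barcode, in which $z$ occurs $m(z)$ times. By Lemma~\ref{lem:usc}, a diagram with only finite values is discrete.

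\begin{theorem}[Decomposition]\label{thm:decomp}
Let $F\in\Der$ have discrete diagrams, with barcodes $A=(A_n)$. Then all points of $A$ are admissible and $F\cong S(A)$. In particular, every complex at distance zero from $F$ is isomorphic to~$F$.
\end{theorem}

We use the following criterion \cite[\S3.1 of the arXiv version]{CCdS}. A persistence module $N$ over $\RR$ is a direct sum of interval modules if both of these conditions hold.
\begin{enumerate}
\item[(C1)] Whenever $t\ge s_1>s_2>\cdots$, the images of $N_{s_i}\to N_t$ stabilize.
\item[(C2)] Each element of each $N_t$ comes from some $N_s$, with $s\le t$, for which the kernels of $N_s\to N_{r_i}$ stabilize whenever $r_1>r_2>\dots>t$.
\end{enumerate}

\begin{proof}
Fix $n$, and write $M=E_nF$ and $\mu=\mu_M$. Consider a rectangle $R=[\lambda_1,\lambda_2)\times[\lambda_3,\lambda_4)$ with $\lambda_2<\lambda_3$ and $(\lambda_1,\lambda_4)\ne(\bot,\top)$. Its closure is a compact subset of $\Omega$, so it contains finitely many points of the support. Since $\mu(R')\le m_M(\cl R')$ for rectangles $R'\subseteq R$, we obtain:
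\begin{enumerate}
\item[$(\dagger)$] If $R_1,R_2,\ldots\subseteq R$ are rectangles and no point lies in infinitely many of their closures, then $\mu(R_i)=0$ for all large~$i$.
\end{enumerate}

\smallskip
\emph{Step 1: $M$ is a direct sum of interval modules.}
The ordered set $\Lambda^\circ=\Lambda\setminus\{\bot,\top\}$ is isomorphic to $\RR$. For $\lambda\in\Lambda^\circ$ we have $Q_\lambda=\varinjlim_{\lambda'<\lambda}Q_{\lambda'}$, and the direct limit of $Q$ over all of $\Lambda^\circ$ is zero. Hence $M$ is left continuous, meaning $M_\lambda=\varinjlim_{\lambda'<\lambda}M_{\lambda'}$, and every element of $M$ dies at some finite point.

For $l=1,2,\ldots$ put $u_l=\overline{-l}$. Define a submodule $N^l$ of $M$ by $N^l_\lambda=\Ker(M_\lambda\to M_{u_l})$ for $\lambda\le u_l$, and $N^l_\lambda=0$ otherwise. These submodules are left continuous, and $M$ is their increasing union.

We check the criterion for $N^l$. In (C1) we may assume $s_1<t<u_l$. The successive quotients of the chain of images have dimensions $\mu([s_{i+1},s_i)\times[t,u_l))$. These vanish eventually, by $(\dagger)$ with $R=[\bot,s_1)\times[t,u_l)$.

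In (C2), left continuity lets us take $s<t$. The successive quotients of the chain of kernels have dimensions at most $\mu([\bot,s)\times[r_{i+1},r_i))$. These vanish eventually, by $(\dagger)$ with $R=[\bot,s)\times[t,r_1)$.

So each $N^l$ is a direct sum of interval modules. In any such decomposition of $N^{l+1}$, the submodule $N^l$ is the sum of the bars that lie entirely before $u_l$. Thus $N^{l+1}$ is the direct sum of $N^l$ and further interval modules, and $M$ is a direct sum of interval modules.

Each bar is left continuous and bounded above in $\Lambda^\circ$. It therefore has the form $\{\lambda\mid x<\lambda\le y\}$ with $(x,y)$ admissible. The multiset of these points has $|\cdot\cap U|=\mu(U)$ for all figures $U$. It lies in the discrete support of $m_M$, and hence equals~$A_n$.

\smallskip
\emph{Step 2: compatible families lift to morphisms.}
Put $\tilde F=\iota_!F$ and $\hat M_x=\Hom(P_x[n],\tilde F)$. For $t\in\RR$ we have
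\begin{align*}
M_t&=\Hgr_c^{-n}([-\infty,t);\tilde F),&\hat M_t&=\Hgr^{-n}_{[-\infty,t]}(Y;\tilde F),\\
M_{\bar t}&=\Hgr^{-n}([-\infty,t];\tilde F),&\hat M_{\bar t}&=\Hgr^{-n}([-\infty,t);\tilde F).
\end{align*}
Enlarging supports, or restricting, gives maps $M_x\to\hat M_x\to M_{x'}$ for finite $x<x'$ in the same copy. The second map evaluates a morphism on the section~$1$. The composites are the structure maps of $M$ and $\hat M$.

Let $x$ be admissible, and choose finite points $x_i$ decreasing strictly to $x$. The towers $(M_{x_i})$ and $(\hat M_{x_i})$ are then isomorphic as pro-objects. Also $P_x=\varinjlim P_{x_i}$, as one sees on stalks. The Milnor sequence therefore reads
\[
0\to{\varprojlim}^1(E_{n+1}F)_{x_i}\to\Hom(P_x[n],\tilde F)\to\varprojlim M_{x_i}\to0 .
\]

Suppose $x\ne-\infty$, and choose $\lambda\in\Lambda^\circ$ below $x$. Apply $(\dagger)$ in degree $n+1$, with $R=[\lambda,x_{i+1})\times[x_i,\top)$. It shows that the images of the later terms of the tower in $(E_{n+1}F)_{x_i}$ stabilize. So the tower is Mittag-Leffler and the $\varprojlim^1$ term vanishes.

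Thus the map to $\varprojlim M_{x_i}$ is always surjective, and it is bijective when $x\ne-\infty$.

\smallskip
\emph{Step 3: conclusion.}
A bar $(x,y)\in A_n$ is spanned by a compatible family $\xi_\lambda\in M_\lambda$, $\lambda>x$, which vanishes for $\lambda>y$. Lift it to $P_x[n]\to\tilde F$. The composite with $P_y[n]\to P_x[n]$ induces the zero family at $y$, and $y\ne-\infty$, so this composite is zero. By \eqref{eq:triangle} we obtain a morphism $S_{(x,y)}[n]\to F$ that induces the inclusion of the given bar.

Summing over all bars and all degrees gives a morphism $S(A)\to F$ that is an isomorphism on every $E_n$. Its cone $Z$ has $E_nZ=0$ for all $n$. The exact sequence $0\to Q_t\to Q_{\bar t}\to\kk_{\{t\}}\to0$ shows that every stalk of $Z$ vanishes. Hence $F\cong S(A)$.

Finally, a complex at distance zero from $F$ has the same diagrams, by Proposition~\ref{prop:easy}, so it too is isomorphic to $S(A)$.
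\end{proof}

The next result gives a decomposition into the four types of bars in the setting of \cite[\S3.7]{CdSKM}. It uses singular homology and holds over any field.

\begin{corollary}\label{cor:poly}
Let $X$ be a locally compact polyhedron and let $f$ be proper. Then the singular diagrams of $\XX=(X,f)$ have only finite values, and $L_\XX$ is a direct sum of shifted interval sheaves.
\end{corollary}

\begin{proof}
The function $f$ is a uniform limit of proper piecewise-linear functions. By \eqref{eq:hall} and Lemma~\ref{lem:usc}, it suffices to prove finiteness when $f$ itself is piecewise linear.

If $z$ has a finite coordinate, then $m_n(z)$ is at most the dimension of the kernel or cokernel of a structure map between two finite points in the same copy. By excision, this is bounded by the dimension of a homology group of a compact polyhedral pair.

Four points of $\Omega$ have no finite coordinate: $(-\infty,+\infty)$, $(\overline{+\infty},\overline{-\infty})$, $(-\infty,\overline{+\infty})$ and $(+\infty,\overline{-\infty})$. Let $I^-,I^+\subseteq\Hgr_n(X)$ be the images of $\Hgr_n(\XX^0)$ and $\Hgr_n(\XX_0)$. Using $\Gamma=\{\bot,0,*,\bar0,\top\}$, the four multiplicities are bounded, respectively, by the dimensions of
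\[
\Ker\big(\Hgr_n\XX^0\to\Hgr_nX\big),\quad\Ker\big(\Hgr_{n-1}\XX_0\to\Hgr_{n-1}X\big),\quad I^-\cap I^+,\quad\Hgr_nX/(I^-+I^+).
\]
By the Mayer--Vietoris sequence of $X=\XX^0\cup\XX_0$, each is a subquotient of the finite-dimensional space $\Hgr_*(f^{-1}(0))$. Now apply Theorem~\ref{thm:decomp}.
\end{proof}

\subsection{Approximation}

Every complex is close to one that is constant between the points of a grid. No finiteness is required for this.

\begin{lemma}\label{lem:approx}
For every $F\in\Der$ and $\eps>0$, there is a complex $G$ that is $\eps$-interleaved with $F$ and is constant on each interval $(i\eps,(i+1)\eps)$, $i\in\ZZ$.
\end{lemma}

\begin{proof}
For a closed set $Z\subseteq\RR^2$, put $\Phi_ZF=\mathrm Rp_{1!}(\kk_Z\otimes p_2^{-1}F)$, where $p_1,p_2$ are the projections. An inclusion $Z\subseteq Z'$ induces a restriction morphism $\Phi_{Z'}F\to\Phi_ZF$. If $\Delta_\delta=\{|x-y|\le\delta\}$, then $\Phi_{\Delta_\delta}F=F\star K_\delta$.

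Put $J_i=[i\eps,(i+1)\eps]$, $W=\bigcup_iJ_i\times J_i$ and $G=\Phi_WF$. By base change, $G$ is constant on the interior of $J_i$, with value $\mathrm R\Gamma(J_i;F)$. The inclusions $\Delta_0\subseteq W\subseteq\Delta_\eps$ give morphisms
\[
F\star K_\eps\xrightarrow{\ \alpha\ }G\xrightarrow{\ \beta\ }F
\]
whose composite is canonical.

The complex $G\star K_\eps$ is obtained from $F$ by composing the two kernels. The composite kernel is the direct image of the constant sheaf on
\[
\{(x,x',y)\mid|x-x'|\le\eps,\ (x',y)\in W\}
\]
under the proper map $(x,x',y)\mapsto(x,y)$. The nonempty fibers of this map are compact intervals, so the composite kernel is $\kk_{W'}$, where $W'$ is the image.

Under this identification, both $\alpha\circ(\beta\star K_\eps)$ and the canonical morphism $G\star K_\eps\to G$ are induced by the restriction $\kk_{W'}\to\kk_W$. They therefore agree. It follows that $\alpha$ and the composite $G\star K_\eps\to G\xrightarrow{\beta}F$ form an $\eps$-interleaving.
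\end{proof}

\subsection{Isometry}

\begin{definition}
A diagram is \emph{separated} if its support meets each stratum in a closed subset of~$\Omega$. A complex is separated if all its diagrams are.
\end{definition}

The support is always closed, and the strata with both coordinates finite are open. So the condition only forbids points of the support from converging to a point at infinity in another stratum. It places no restriction on multiplicities, or on accumulation at points with finite coordinates.

If $F$ has compact support, or if $F=L_\XX$ with $f$ bounded, then the supports of the diagrams have finite, bounded coordinates. Such complexes are separated. So are all complexes with discrete diagrams. These include the complexes of Corollary~\ref{cor:poly}. They also include the constructible complexes, which are locally finite sums of shifted interval sheaves \cite{KS,BG}.

\begin{theorem}[Isometry]\label{thm:isometry}
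Let $F,F'\in\Der$ be separated.
\begin{enumerate}
\item[(a)] Any family $B$ of barcodes for $\Dgm F$ consists of admissible points, and $\dc(F,S(B))=0$.
\item[(b)] $\dc(F,F')=\db(F,F')$.
\end{enumerate}
In particular, for singular homology and any two $\RR$-spaces $\XX,\YY$ with bounded functions,
\[
\dc(L_\XX,L_\YY)=\db(\Dgm\XX,\Dgm\YY).
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$ and take $G$ from Lemma~\ref{lem:approx}. We show that $G$ has discrete diagrams.

First, $G$ is separated. Otherwise there are points $w_i$ in the support of some $m_{E_nG}$, all in one stratum $\Sigma$, that converge to a point $w\in\Omega\setminus\Sigma$. This point has an infinite coordinate, so $h(w_i)\to\infty$. By \eqref{eq:hall}, for large $i$ there is $z_i\in\Sigma$ in the support of $m_{E_nF}$ with $\dist(z_i,w_i)\le\eps$. A subsequence converges in $T^2$ to a point $z$ with $\dist(z,w)\le\eps$. Then $z\in\Omega\setminus\Sigma$, which contradicts the separation of~$F$.

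Second, suppose $s<t$ lie in the same open interval of the grid. Then $\mathrm R\Gamma_c([s,t);G)$ and $\mathrm R\Gamma_c((s,t];G)$ vanish. So the structure maps of $E_nG$ from $s$ to $t$, and from $\bar t$ to $\bar s$, are isomorphisms. It follows that all finite coordinates of points in the support belong to the grid. The support thus has no accumulation within a stratum. Since there are finitely many strata and $G$ is separated, its diagrams are discrete.

By Theorem~\ref{thm:decomp}, $G\cong S(A)$, where $A$ is the family of barcodes of~$G$. By Proposition~\ref{prop:easy}, $\db(A,B)\le\eps$. Each point of $B$ therefore has finite $h$, or shares a stratum with a point of $A$. In either case it is admissible. Lemma~\ref{lem:converse} gives
\[
\dc(F,S(B))\le\dc(F,G)+\dc(S(A),S(B))\le2\eps .
\]
Since $\eps$ is arbitrary, this proves (a).

For (b), choose barcodes $B'$ for $F'$. By (a), Lemma~\ref{lem:converse} and Proposition~\ref{prop:easy},
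\[
\dc(F,F')=\dc(S(B),S(B'))\le\db(F,F')\le\dc(F,F').\qedhere
\]
\end{proof}

Thus two bounded $\RR$-spaces have the same diagrams if and only if their complexes are $\eps$-interleaved for every $\eps>0$. In that case the modules $(a,b)\mapsto\Hgr_n(f^{-1}(a,b))$ of the two spaces are also $\eps$-interleaved for every $\eps>0$.

\subsection{Two counterexamples}

The hypotheses of Theorems~\ref{thm:decomp} and~\ref{thm:isometry} cannot be dropped.

\begin{example}[distance zero without decomposition]
Let $C\subset\RR$ be a Cantor set. The sheaf $\kk_C$ has compact support, so it is at distance zero from a sum of interval sheaves. It is not isomorphic to such a sum. Indeed, $C$ contains no nondegenerate interval, and no nonzero section of $\kk_C$ is supported at a single point.
\end{example}

The second example is a graded form of Pr\"ufer's abelian group with an element of infinite height; compare Webb~\cite{Webb}.

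\begin{example}[no unconditional isometry theorem]\label{ex:tree}
Let $X$ be the tree formed by joining the segments $[-l,0]$, for $l=1,2,\ldots$, at their right endpoints. Let $f$ be the coordinate on each segment. We claim that $\dc(L_\XX,S(A))=\infty$ for every~$A$.

Put $M=E_0L_\XX$. For $t\le0$, the space $M_t$ has basis $\{e_l\mid l>-t\}$, and the structure maps are the inclusions. For $t>0$ we have $M_t=\kk$, and each $e_l$ maps to~$1$. So $1\in M_1$ lies in the image of every $M_s$ with $s\le1$. On the other hand, every compatible family $(\xi_s)_{s\le t}$ in $M$, indexed by all real $s\le t$, is zero.

Suppose that $M$ were $\delta$-interleaved with a sum $N$ of interval modules. The image of $1$ in $N_{1+\delta}$ would lie in the image of every earlier $N_s$, $s\in\RR$. It would therefore involve only bars that extend to $-\infty$, and would belong to a compatible family. Mapping this family back to $M$ gives a compatible family ending at $1\in M_{1+2\delta}$. This is a contradiction, and the claim follows from Proposition~\ref{prop:easy}.

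Now consider any rule that assigns a family of multisets of intervals to each complex, and assigns $A$ to $S(A)$. If it satisfied an isometry theorem on all of $\Der$, then $L_\XX$ would be at distance zero from some $S(A)$. So no such rule exists.

For the diagrams of this paper, $m_0$ equals $1$ at $(-\infty,\bar0)$ and at each $(-l,0)$. It equals $\aleph_0$ at the limit point $(-\infty,0)$, and all other multiplicities vanish. The sum $S_{(-\infty,\bar0)}\oplus\bigoplus_lS_{(-l,0)}$ has the same diagrams. For this pair $\db=0$ and $\dc=\infty$.
\end{example}

\section{Parametrized cohomology}\label{sec:coho}

For any $\RR$-space, the complex $\mathrm Rf_*\kk_X$ records the sheaf cohomology of the open sets $f^{-1}U$. The results of Section~\ref{sec:PH} apply to it directly.

If $f$ is bounded, this complex has compact support. By Theorem~\ref{thm:isometry} it is then at distance zero from a sum of shifted interval sheaves, and the convolution distance between two such complexes is the bottleneck distance between their diagrams. No assumption on $X$ is needed.

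If $X$ is a compact polyhedron, then $f$ is a uniform limit of piecewise-linear functions, whose direct images are constructible. By \cite[Theorem 2.7]{KS} and \eqref{eq:hall}, the diagrams of $\mathrm Rf_*\kk_X$ have only finite values. Theorem~\ref{thm:decomp} then shows that $\mathrm Rf_*\kk_X$ is a direct sum of shifted interval sheaves for every continuous~$f$.

\end{document}
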